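\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,array}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\fa}{\mathfrak{a}}\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}\newcommand{\fpgl}{\mathfrak{pgl}}
\newcommand{\fosp}{\mathfrak{osp}}\newcommand{\fso}{\mathfrak{so}}
\newcommand{\bbC}{\mathbb{C}}\newcommand{\sfZ}{\mathsf{Z}}
\newcommand{\ep}{\epsilon}\newcommand{\emp}{\varnothing}
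\newcommand{\e}{\mathsf{e}}\newcommand{\oo}{\mathsf{o}}
\newcommand{\x}{\mathsf{x}}\newcommand{\y}{\mathsf{y}}\newcommand{\z}{{*}}
\newcommand{\E}{\xrightarrow{\e}}\newcommand{\Od}{\xrightarrow{\oo}}
\newcommand{\pos}[2]{#1{:}#2}
\newcommand{\Ad}{\operatorname{Ad}}\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}
\title{Which parabolic supergeometries can be curved?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We establish the super-analogue of Yamaguchi's rigidity theorem. For every parabolic grading of a basic Lie superalgebra that is the Tanaka--Weisfeiler prolongation of its non-positive part, we decide whether all supergeometries of that type are locally flat. We also find the complete obstruction to flatness for the two contact supergeometries of $F(4)$.
\end{abstract}
\maketitle

\section{Introduction}

A theorem of Yamaguchi \cite{Yam} shows that most parabolic geometries have no local invariants: outside an explicit list of gradings of the simple Lie algebras, every geometry is locally isomorphic to its model. Many models with a simple Lie \emph{super}algebra of symmetries are now known \cite{KST1,ST,KL,EKT}, among them the two super-PDE found by Santi and The for $F(4)$. The aim of this article is to decide which models have curved versions.

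We work over $\bbC$, and $\fg$ is one of
\[
 \fpgl(m|n)\ \ (m+n\geq3),\qquad \fosp(m|2n),\qquad D(2,1;a),\qquad G(3),\qquad F(4),
\]
with $m,n\geq1$. Here $\fpgl(m|n)\cong\fsl(m|n)$ if $m\neq n$, while $\fpgl(n|n)$ is $\mathfrak{psl}(n|n)$ with the grading elements adjoined. A parabolic subalgebra $\fp=\fg_{\geq0}$ has a symbol algebra $\fm=\fg_{<0}$. We call $(\fg,\fp)$ {\sl admissible} if $\fg$ is the Tanaka--Weisfeiler prolongation of $(\fm,\fg_0)$. This is the case in which $\fg$ is the full symmetry superalgebra of the flat filtered $G_0$-structure with symbol $\fm$, and by a {\sl parabolic supergeometry} we mean any filtered $G_0$-structure with this symbol. Since invariants may be odd, the structures are allowed to depend on even and odd parameters. The pair is {\sl rigid} if all such structures are locally flat. Our main result is:

\begin{theorem}\label{T:main}
An admissible pair $(\fg,\fp)$ is rigid if and only if the Spencer groups $H^{d,2}(\fm,\fg)$ vanish for all $d>0$. With the simple roots numbered as in Table \ref{F:roots}:
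\begin{enumerate}
\item Exactly $13$ of the $55$ parabolics of $F(4)$ are rigid, namely
\[
\fp^{\rm I}_{2},\ \fp^{\rm I}_{3},\ \fp^{\rm I}_{23},\ \fp^{\rm I}_{24},\ \fp^{\rm I}_{34},\ \fp^{\rm I}_{134},\ \fp^{\rm I}_{234},\ \fp^{\rm I}_{1234},\ \fp^{\rm II}_{134},\ \fp^{\rm II}_{1234},\ \fp^{\rm III}_{23},\ \fp^{\rm III}_{123},\ \fp^{\rm III}_{1234}.
\]
\item Exactly $7$ of the $19$ parabolics of $G(3)$ are rigid, namely
$\fp^{\rm I}_{2}$, $\fp^{\rm I}_{3}$, $\fp^{\rm I}_{12}$, $\fp^{\rm I}_{13}$, $\fp^{\rm I}_{23}$, $\fp^{\rm I}_{123}$, $\fp^{\rm III}_{12}$.
\item No admissible parabolic of $D(2,1;a)$ is rigid.
\item For $\fpgl$ and $\fosp$, the pair is non-rigid if and only if it has a walk of cost $4$ and positive degree (Definition \ref{D:walk}). In rank at least $7$, all walks of cost $4$ are given by Table \ref{F:patterns}.
\end{enumerate}
A non-rigid pair has at most seven crossed nodes, and this bound is attained.
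\end{theorem}

The test in (4) involves only partitions with at most eight boxes. For maximal parabolics it gives a short list, valid in every rank.

\begin{theorem}\label{T:max}
Let $\fp$ be the stabilizer of a subspace $U$ of the standard module $V$, and assume that $(\fg,\fp)$ is admissible. If $\fg=\fpgl(V)$, the pair is non-rigid if and only if neither $U$ nor $V/U$ is a line. If $\fg=\fosp(V)$, with $U$ isotropic and $W=U^\perp/U$ not of dimension $(2|0)$, the pair is non-rigid precisely in the following cases:
\begin{enumerate}
\item $\dim U=(1|0)$ and $\dim W\neq(0|2),(1|2)$;
\item $\dim U=(2|0)$, $(1|1)$, $(0|2)$, $(3|0)$ or $(1|2)$;
\item $U$ has total dimension at least $3$, and $\dim W=(0|0)$, $(1|0)$ or $(0|2)$;
\item $\fg=\fosp(8|4)$ and $\dim U=(4|0)$.
\end{enumerate}
\end{theorem}

(If $\dim W=(2|0)$, the parabolic is not maximal.) The one sporadic entry (4) is the superspace of six-dimensional $(2,0)$ conformal supergravity, cf.\ \cite{HL}. Its $(n,0)$ analogues with $n\geq3$ are all rigid.

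The second cohomology of the two contact gradings of $F(4)$ was left for later work in \cite{ST}. It turns out to be irreducible in positive degree.

\begin{theorem}\label{T:F4}
For the mixed contact grading of $F(4)$, the module $\bigoplus_{d>0}H^{d,2}(\fm,\fg)$ is irreducible, of degree $1$ and dimension $(80|80)$. For the odd contact grading it is irreducible, of degree $2$ and dimension $(105|0)$. In both cases a supergeometry has a natural tensor with values in this module, and is locally flat if and only if the tensor vanishes. Non-flat examples exist without parameters.
\end{theorem}

The answer differs markedly from the classical one. There, a non-rigid geometry has at most four crossed nodes, and for $F_4,E_6,E_7,E_8$ only the gradings of depth one and the contact gradings are non-rigid. By contrast, three of the six \emph{Borel} subalgebras of $F(4)$ are non-rigid.

Yamaguchi's proof rests on Kostant's theorem \cite{Kos}, which fails for Lie superalgebras, and the groups $H^{d,2}(\fm,\fg)$ have so far been studied one family at a time. Poletaeva \cite{Pol} treated gradings of depth one. Grozman and Leites \cite{GL} treated the odd contact grading of $G(3)$, and Kruglikov, Santi and The \cite{KST1} its super Hilbert--Cartan grading. The odd contact gradings of the exceptional algebras are also accessible through the Kazhdan--Lusztig theory of Su and Zhang \cite{SZ}. As for first cohomology, Kruglikov and Llabr\'es \cite{KL} proved that every parabolic of $G(3)$ and $F(4)$ is admissible, and we use their result.

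We first replace $\fm$ by the nilradical of a Borel subalgebra. For the classical series we then trade the adjoint coefficients for one or two extra nodes in the Dynkin diagram, and remove the nodes one at a time. The use of larger nilradicals and of Schur functors to transport Kostant's theorem is borrowed from \cite{JW,CKW,SSW}. For the exceptional algebras we move the Borel subalgebra by even and odd reflections, in the manner of \cite{Pen,Cou}, until the weight under study is dominant.

The article is organized as follows. Notation and the reduction to Borel subalgebras are in \S\ref{S:alg}. The cohomology is computed in \S\ref{S:classical} for the classical series and in \S\ref{S:exc} for the exceptional algebras. In \S\ref{S:geom} we relate it to flatness and complete the proofs of the three theorems. A case analysis for Theorem \ref{T:max} is postponed to Appendix \ref{A:max}.

\section{Algebraic preliminaries and parabolic subalgebras}\label{S:alg}

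A set of crossed simple roots defines a grading element $\sfZ$, equal to $1$ on the crossed simple roots and to $0$ on the others. We write $\fb\subset\fp$ for the Borel subalgebra, $\fn\supset\fm$ for the sum of the negative root spaces, and $\rho=\rho_{\bar0}-\rho_{\bar1}$ for the Weyl vector. All tensor operations are understood in the super-sense.

\subsection{Flags for the classical series}\label{S:flags}
Let $V$ be the standard module. Up to automorphisms, $\fb$ is the stabilizer of a flag $U_1\subset\dots\subset U_N$, where $U_s=\langle v_1,\dots,v_s\rangle$ and $v_s$ is homogeneous of weight $\ep_s$. For $\fpgl(m|n)$ we have $U_N=V$ and $N=m+n$. For $\fosp(m|2n)$ the space $U_N$ is maximal isotropic and $N=\lfloor m/2\rfloor+n$. The {\sl word} of $\fb$ is $w_1\cdots w_N$, where $w_s=\e$ if $v_s$ is even and $w_s=\oo$ if it is odd.

The parabolic $\fp$ is the stabilizer of a subflag $(U_s)_{s\in S}$, and
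\begin{equation}\label{E:Z}
\sfZ\Big(\sum y_i\ep_i\Big)=\sum_{s\in S}(y_1+\dots+y_s),
\end{equation}
with the following conventions. For $\fpgl$ we have $N\notin S$. For $\fosp$ with $m$ even, the term $s=N$ is halved; if moreover $w_N=\e$ and $N-1\in S$, then $U_N$ is automatically stable and we take $N\notin S$. Permuting the letters between two consecutive members of the subflag, or after the last one, changes $\fb$ but not $\fp$.

\subsection{Root systems for $F(4)$ and $G(3)$}
For $F(4)$ we use $(\ep_i,\ep_j)=\delta_{ij}$ and $(\delta,\delta)=-3$, and put
$[x_1,x_2,x_3;a]=\frac12(x_1\ep_1+x_2\ep_2+x_3\ep_3+a\delta)$. We name five isotropic roots:
\begin{gather*}
\gamma_1=[-1,-1,-1;1],\quad \gamma_2=[-1,-1,1;1],\quad \gamma_3=[-1,1,-1;1],\\
\gamma_4=[-1,1,1;1],\quad \gamma_5=[1,-1,-1;1].
\end{gather*}
For $G(3)$ we use $(\ep_i,\ep_i)=2$, $(\ep_1,\ep_2)=-1$ and $(\delta,\delta)=-2$, put $[x_1,x_2;a]=x_1\ep_1+x_2\ep_2+\frac a2\delta$, and set
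\[
\gamma_1=\delta-\ep_1-\ep_2,\qquad\gamma_2=\delta-\ep_2,\qquad\gamma_3=\delta-\ep_1 .
\]
In both cases $(\ep_i,\delta)=0$. Table \ref{F:roots} lists the simple systems with a fixed set of positive even roots, numbered as in \cite{ST} for $F(4)$. The set $R_\fb$ consists of the negative roots with positive $\delta$-coefficient.

\begin{table}[ht]
\[
\begin{array}{|c|c|l|l|l|}\hline
\fg&\fb&\alpha_1,\alpha_2,\dots&\rho&R_\fb\\\hline\hline
F(4)&{\rm I}&\gamma_1,\ \ep_3,\ \ep_2-\ep_3,\ \ep_1-\ep_2&[5,3,1;-3]&\emp\\
&{\rm II}&-\gamma_1,\ \gamma_2,\ \ep_2-\ep_3,\ \ep_1-\ep_2&[4,2,0;-2]&\gamma_1\\
&{\rm III}&\ep_1-\ep_2,\ \gamma_3,\ -\gamma_2,\ \ep_3&[3,1,1;-1]&\gamma_1,\gamma_2\\
&{\rm IV}&\gamma_5,\ \gamma_4,\ -\gamma_3,\ \ep_2-\ep_3&[2,2,0;0]&\gamma_1,\gamma_2,\gamma_3\\
&{\rm V}&\delta,\ -\gamma_4,\ \ep_3,\ \ep_2-\ep_3&[1,3,1;1]&\gamma_1,\gamma_2,\gamma_3,\gamma_4\\
&{\rm VI}&\delta,\ -\gamma_5,\ \ep_1-\ep_2,\ \ep_2-\ep_3&[3,1,-1;1]&\gamma_1,\gamma_2,\gamma_3,\gamma_5\\\hline
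G(3)&{\rm I}&\gamma_1,\ \ep_1,\ \ep_2-\ep_1&[2,3;-5]&\emp\\
&{\rm II}&-\gamma_1,\ \gamma_2,\ \ep_2-\ep_1&[1,2;-3]&\gamma_1\\
&{\rm III}&-\gamma_2,\ \gamma_3,\ \ep_1&[1,1;-1]&\gamma_1,\gamma_2\\
&{\rm IV}&\ep_2-\ep_1,\ -\gamma_3,\ \delta&[0,1;1]&\gamma_1,\gamma_2,\gamma_3\\\hline
\end{array}
\]
\caption{Simple systems of $F(4)$ and $G(3)$}\label{F:roots}
\end{table}

An odd reflection at an uncrossed node does not change $\fp$. Each parabolic is therefore counted once if, in every system other than I, we require the root of the form $-\gamma_i$ to be crossed. This gives $15+5\cdot8=55$ parabolics for $F(4)$ and $7+3\cdot4=19$ for $G(3)$.

\subsection{Reduction to a Borel subalgebra}
Let $H^{d,k}(\fm,\fg)$ be the part of $H^k(\fm,\fg)$ on which $\sfZ$ acts by $d$. For $d>0$ we have $H^{d,0}(\fm,\fg)=0$, and admissibility means that $H^{d,1}(\fm,\fg)=0$ for all $d>0$; see \cite[\S3.1]{ST}.

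\begin{lemma}\label{L:borel}
The pair $(\fg,\fp)$ is admissible if and only if $H^1(\fn,\fg)$ has no weight $\mu$ with $\sfZ(\mu)>0$. In that case, for $d>0$, the part of $H^2(\fn,\fg)$ of degree $d$ is the space of lowest weight vectors of the $\fg_0$-module $H^{d,2}(\fm,\fg)$. In particular, one vanishes if and only if the other does.
\end{lemma}
\begin{proof}
Consider the part of degree $d>0$ of the Hochschild--Serre spectral sequence
\[
H^i(\fn\cap\fg_0,H^j(\fm,\fg))\Longrightarrow H^{i+j}(\fn,\fg).
\]
The row $j=0$ vanishes, and so does the row $j=1$ if the pair is admissible. This identifies $H^1(\fn,\fg)$, respectively $H^2(\fn,\fg)$, with the invariants of $\fn\cap\fg_0$. A non-zero finite-dimensional weight module has non-zero invariants.
\end{proof}

\section{Spencer cohomology of the classical series}\label{S:classical}

\subsection{Walks on partitions}
We write partitions as strings of digits, so that $311=(3,1,1)$, and denote transposition by a prime. For $k\geq0$, the {\sl $\e$-step} from $\lambda$ with {\sl gain} $k$ is
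\[
\lambda\E\mu=(\lambda_1+1,\dots,\lambda_k+1,\lambda_{k+2},\lambda_{k+3},\dots).
\]
Its {\sl cost} is the deleted part $r=\lambda_{k+1}\geq0$, so $|\mu|-|\lambda|=k-r$. An {\sl $\oo$-step} $\lambda\Od\mu$ is an $\e$-step $\lambda'\E\mu'$.

Steps can be retraced. Given $\mu$ and $r$, exactly one $\e$-step of cost $r$ ends at $\mu$: subtract $1$ from the parts exceeding $r$, and insert a part $r$. Counting columns, this reads
\begin{equation}\label{E:back}
k=\mu'_{r+1},\qquad\lambda'=(\mu'_1+1,\dots,\mu'_r+1,\mu'_{r+2},\dots).
\end{equation}

\begin{definition}\label{D:walk}
A {\sl walk} is a sequence of steps $\lambda^0\xrightarrow{w_1}\lambda^1\xrightarrow{w_2}\cdots\xrightarrow{w_N}\lambda^N$ with the following ends and final cost $c$:
\begin{itemize}
\item for $\fpgl$: $\lambda^0=\lambda^N=1$ and $c=1$;
\item for $\fosp$ with $m$ odd: $\lambda^0=11$, $\lambda^N=(a_1,\dots,a_t\,|\,a_1,\dots,a_t)$ in Frobenius notation, and $c=\frac12(|\lambda^N|+t)$;
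\item for $\fosp$ with $m$ even: $\lambda^0=11$, $\lambda^N=(a_1+1,\dots,a_t+1\,|\,a_1,\dots,a_t)$, and $c=\frac12|\lambda^N|$.
\end{itemize}
Its {\sl cost} is $c$ plus the costs of its steps. Its {\sl weight} is $\sum_s(|\lambda^s|-|\lambda^{s-1}|)\ep_s$. Its {\sl degree} is the value of \eqref{E:Z} on the weight, that is, $\sum_{s\in S}(|\lambda^s|-|\lambda^0|)$ with the same halving convention.
\end{definition}

For $\fosp$, the possible $\lambda^N$ with $c\leq4$ are:
\begin{equation}\label{E:ends}
\begin{array}{c|ccccc}
c&0&1&2&3&4\\\hline
m\text{ odd}&\emp&1&21&22,\ 311&321,\ 4111\\
m\text{ even}&\emp&2&31&33,\ 411&431,\ 5111
\end{array}
\end{equation}

\begin{proposition}\label{P:walk}
The space $H^k(\fn,\fg)$ has a basis of weight vectors indexed by the walks of cost $k+2$, with the weights just defined.
\end{proposition}
\begin{proof}
Let $L_\lambda$ be the Schur functor for which $L_{(k)}=\Lambda^k$. We ignore overall parity shifts. Polynomial functors form a semisimple category. Hence a complex of polynomial functors is homotopy equivalent to its cohomology, and this cohomology can be computed on even spaces of large dimension and then evaluated on any superspace.

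\smallskip\noindent\emph{Step 1: removing a line.}
For a superspace $U$ with an ordered homogeneous basis, let $\fn(U)\subset\fgl(U)$ be the negative nilradical. Write $U=U'\oplus\ell$, where $\ell$ is the last line. Then $\fn(U)=\fn(U')\ltimes\fa$ with $\fa=\Hom(U',\ell)$, and $C^\bullet(\fa,L_\mu U)$ is a complex of polynomial functors of $U'$. We claim that
\begin{equation}\label{E:peel}
H^r(\fa,L_\mu U)\cong L_\lambda U'\otimes\ell^{\otimes(|\mu|-|\lambda|)},
\end{equation}
where $\lambda\to\mu$ is the step of cost $r$ whose letter is the parity of $\ell$. If $\ell$ is even we may take $U'$ even, and by \eqref{E:back} the claim is Kostant's theorem \cite{Kos} for $\fgl(U)$. If $\ell$ is odd we reverse the parity of $U$, which preserves $\fa$ and transposes all partitions.

Since the complex splits $\fgl(U')$-equivariantly, we get
\[
H^i(\fn(U),L_\mu U)\cong\bigoplus_rH^{i-r}\big(\fn(U'),H^r(\fa,L_\mu U)\big).
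\]
Iterate until only the first line $\ell_0$ is left, and suppose that $\ell_0$ is even, of weight $\ep_0$. We obtain a basis of $H^i(\fn(U),L_\mu U)$ indexed by the sequences of steps of total cost $i$ that end at $\mu$ and start at some $\lambda^0$ with $L_{\lambda^0}\ell_0\neq0$, that is, at a single column. The coefficient of $\ep_0$ in the weight is $|\lambda^0|$.

\smallskip\noindent\emph{Step 2: $\fg=\fpgl(V)$.}
Take $U=\ell_0\oplus V\oplus\ell_{N+1}$ with two new even lines. Then $\fn(U)$ is the semidirect product of $\fn$ with a Heisenberg superalgebra $V\oplus V^*\oplus\bbC$. Consider the weights in which $\ep_0$ and $\ep_{N+1}$ have coefficients $1$ and $-1$. There the cochain complex of the Heisenberg superalgebra is the inclusion $\bbC\to V\otimes V^*$, in degrees $1$ and $2$. So this part of $H^{k+2}(\fn(U),\bbC)$ is $H^k(\fn,\fg)$. By Step 1 with $\mu=\emp$, it is indexed by the sequences with $\lambda^0=\lambda^N=1$, followed by the step $1\E\emp$ of cost $1$.

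\smallskip\noindent\emph{Step 3: $\fg=\fosp(V)$.}
Take $U=\ell_0\oplus U_N$, and let $\widetilde\fn$ be the negative nilradical of $\fosp(\ell_0\oplus V\oplus\ell_0^*)$. On the one hand $\widetilde\fn=\fn\ltimes V$ with $V$ abelian. So the part of $H^{k+2}(\widetilde\fn,\bbC)$ in which $\ep_0$ has coefficient $2$ is $H^k(\fn,\Lambda^2V)=H^k(\fn,\fg)$.

On the other hand $\widetilde\fn=\fn(U)\ltimes\fu$, where $\fu=\Lambda^2U^*$ is abelian for $m$ even, and $\fu=U^*\oplus\Lambda^2U^*$ is free $2$-step nilpotent for $m$ odd. The complex $C^\bullet(\fu,\bbC)$ is polynomial in $U$. Kostant's theorem in types $D$ and $B$ (see \cite{JW}) gives $H^c(\fu,\bbC)=\bigoplus L_\mu U$, summed over the partitions $\mu=\lambda^N$ of Definition \ref{D:walk} with final cost $c$. Now apply Step 1 with $\lambda^0=11$.
\end{proof}

Together with Lemma \ref{L:borel}, this proves:

\begin{theorem}\label{T:classical}
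Let $\fg=\fpgl$ or $\fosp$. The pair $(\fg,\fp)$ is admissible if and only if no walk of cost $3$ has positive degree. In that case, for $d>0$, we have $H^{d,2}(\fm,\fg)\neq0$ if and only if some walk of cost $4$ has degree $d$.
\end{theorem}

\subsection{The list of walks}
We record a walk by its {\sl pattern}: the word, with the label $|\lambda^s|$ written after the letter $w_s$. Zero labels are omitted, as is the last label for $\fpgl$.

Suppose that a walk meets $\emp$. Cutting it at every $\emp$, we obtain a {\sl head} from $\lambda^0$ to $\emp$, some {\sl loops} from $\emp$ to $\emp$, and a {\sl tail} from $\emp$ to $\lambda^N$. These are separated by any number of trivial steps $\emp\to\emp$. The {\sl level} of a head or loop is the sum of its gains. The level of a tail is the sum of its costs, plus $c$ in the case of $\fosp$. A head costs $|\lambda^0|$ more than its level, and a loop costs exactly its level. Hence the walk has cost $k+2$ if and only if the levels add up to $k$.

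\begin{table}[ht]
\small
\begin{tabular}{|l|c|>{\raggedright\arraybackslash}p{3.3cm}|>{\raggedright\arraybackslash}p{6.6cm}|}\hline
&level $0$&level $1$&level $2$\\\hline\hline
heads $A_i$ for $\fpgl$&$\z$&$\x2\x$,\ \ $\x2\y1\z$&
$\z3\z1\z$,\ \ $\x2\x3\x$,\ \ $\x2\x3\y2\x$,\ \ $\x2\x3\y2\y1\z$,\ \ $\x2\y2\y$,\ \ $\x2\y2\x1\z$,\ \ $\x2\y1A_1$\\\hline
heads $B_i$ for $\fosp$&$\oo$,\ \ $\e1\z$&$\oo3\oo$,\ \ $\oo3\e2B_0$,\ \ $\e1A_1$,\ \ $A_1^{\e}$&
$\e4A_1$,\ \ $\oo4\oo1\z$,\ \ $\oo4\e2B_0$,\ \ $\oo3\oo4\oo$,\ \ $\oo3\oo4\e3\oo$,\ \ $\oo3\oo4\e3\e2B_0$,\ \ $\oo3\e3\z1\z$,\ \ $\oo3\e2B_1$,\ \ $\e1A_2$,\ \ $A_2^{\e}$\\\hline
loops&&$\z1\z$&$\x2\y$,\ \ $\x2\x1\z$,\ \ $\z1A_1$\\\hline
tails for $\fpgl$&\multicolumn{3}{c|}{the heads $A_i$, read from right to left}\\\hline
tails for $\fosp$, $m$ odd&empty&$\z1$&$\z1\z3$,\ \ $\x2\x1$,\ \ $\z1\x2\y1$\\\hline
tails $T_i$ for $\fosp$, $m$ even&empty&$\oo2$,\ \ $\z1\e2$&
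$\z1\oo4$,\ \ $T_1\e4$,\ \ $\oo3\oo2$,\ \ $T_1\e3\oo2$,\ \ $\e2\e2$,\ \ $\z1\oo2\e2$,\ \ $\x2\x1\e2$,\ \ $\z1\x2\y1\e2$\\\hline
\end{tabular}
\medskip
\caption{All pieces of level at most $2$. Here $\z$ is any letter, and $\x,\y$ are two different letters. The symbols $A_i,B_i,T_i$ stand for any piece of level $i$ in that row, with its own choice of $\x,\y$. The symbol $A_i^{\e}$ stands for any $A_i$ beginning with $\e2$.}\label{F:patterns}
\end{table}

\begin{theorem}\label{T:stable}
For $N\geq7$, the walks of cost $4$ are exactly those assembled from a head, loops and a tail of Table \ref{F:patterns}, with levels adding up to $2$.
\end{theorem}
\begin{proof}
If a walk of cost $4$ avoids $\emp$, each of its steps has $k+r\geq1$. The costs of the steps add up to $4-c$, and the gains to $4-c+|\lambda^N|-|\lambda^0|$. Thus
\[
N\leq8-2c+|\lambda^N|-|\lambda^0|\leq6.
\]
It remains to verify the table. A head or loop is determined by its letters and gains. The relevant $\e$-steps, listed by increasing gain $0,1,2$, are
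\begin{gather*}
\emp\to\emp,1,11;\qquad 1\to\emp,2,21;\qquad 2\to\emp,3,31;\qquad 11\to1,2,22;\\
3\to\emp,4;\qquad 111\to11,21.
\end{gather*}
The $\oo$-steps are their transposes. Once the total gain has been used, each further $\e$ removes the first row and each $\oo$ the first column. Distributing a total gain of at most $2$ in all possible ways gives the first three rows of the table. By \eqref{E:back}, reversing and transposing a step exchanges gain and cost, which gives the tails for $\fpgl$.

For $\fosp$ we retrace from $\emp$, $1$, $21$ or from $\emp$, $2$, $31$, according to \eqref{E:ends}. Retracing at cost $0$ removes the first column for $\e$ and the first row for $\oo$. The steps of cost $1$ that can occur are $11\E1$, $2\Od1$, $11\E2$ and $3\Od2$. This gives the last two rows.
\end{proof}

\begin{corollary}\label{C:seven}
If $(\fg,\fp)$ is admissible and $H^{d,2}(\fm,\fg)\neq0$ for some $d>0$, then at most seven nodes are crossed. The bound is attained.
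\end{corollary}
\begin{proof}
We may assume $N\geq7$. For $\fpgl$ the labels of a pattern add up to at most $8$, so positive degree forces $|S|\leq7$. For $\fosp$ they add up to at most $13$, so $|S|\leq6$, and at most $|S|+1$ nodes are crossed. For $\fpgl$ with $N\geq8$, the head $\e2\e3\oo2\oo1\z$ gives degree $1$ for any seven-element set $S\supset\{1,2,3,4\}$. This pair is admissible, since the labels of a walk of cost $3$ add up to at most $3$.
\end{proof}

\begin{rem}
For $N\geq7$, the pieces of level $1$ show that admissibility excludes very little. For $\fpgl$ it excludes $S=\{1\}$, $S=\{1,2\}$ with $w_1\neq w_2$, and their mirror images. For $\fosp$ it excludes $S=\{1\}$ with $w_1=\oo$, and $S=\{1,2\}$ with $w_1w_2=\oo\e$.
\end{rem}

\begin{rem}
Four-dimensional superconformal geometry has $\fg=\fpgl(4|n)$, word $\e\e\oo\cdots\oo\e\e$ and $S=\{2,n+2\}$. The head beginning with $\e2\e3$ has degree $3,2,1$ for $n=1,2,3$. These are twice the familiar dimensions of the super-Weyl tensors, cf.\ \cite{HL}.
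\end{rem}

\section{Spencer cohomology of the exceptional algebras}\label{S:exc}

\subsection{Reflections}
We now vary $\fb$, keeping the Cartan subalgebra fixed. For a weight $\xi$, set
\[
P(\fb,\xi)=\sum_kq^k\dim H_k(\fn,\fg)_{\xi-\rho}=\sum_kq^k\dim H^k(\fn,\fg)_{\rho-\xi}.
\]
This is unchanged when the Weyl group $\mathcal W$ acts on both arguments. Let $\vartheta$ be the highest root of $\fb$. Then $P(\fb,\vartheta+\rho)=1$, and $P(\fb,\xi)=0$ unless $\vartheta+\rho-\xi$ is a sum of simple roots.

\begin{lemma}\label{L:refl}
Let $\fb'$ be obtained from $\fb$ by the reflection at a simple root $\alpha$.
\begin{enumerate}
\item[(i)] Let $\alpha$ be non-isotropic. Then $P(\fb,\xi)=0$ if $(\xi,\alpha)=0$, and $P(\fb,\xi)=qP(\fb',\xi)$ if $(\xi,\alpha)/(\alpha,\alpha)<0$.
\item[(ii)] If $\alpha$ is isotropic and $(\xi,\alpha)\neq0$, then $P(\fb,\xi)=P(\fb',\xi)$.
\item[(iii)] If $\alpha$ is isotropic and $P(\fb',\xi)=0$, then
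$P(\fb,\xi)=P(\fb',\xi+\alpha)+qP(\fb,\xi+\alpha)$, provided that one of the two summands vanishes.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\fu=\fn\cap\fn'$, an ideal in both $\fn$ and $\fn'$. Let $e,f$ be root vectors for $\alpha,-\alpha$, and let $M=H_\bullet(\fu,\fg)$.

(i) The vectors $e,f$ generate $\fsl(2)$ or $\fosp(1|2)$, so $M$ is completely reducible. The enveloping algebra of $\fn/\fu$ is $\bbC[f]$. An irreducible module has one-dimensional homology in degrees $0$ and $1$, and none in other degrees. The two $\rho$-shifted weights are exchanged by the reflection, and the one in degree $0$ has $(\xi,\alpha)/(\alpha,\alpha)>0$. The claim follows from the Hochschild--Serre spectral sequence.

(ii) Here $\rho'=\rho+\alpha$ and $(\rho,\alpha)=0$. On the part of $M$ where $[e,f]$ is invertible, we have $M=eM\oplus fM$, and $M$ is free over both $\Lambda(e)$ and $\Lambda(f)$. With $\nu=\xi-\rho$, the two homology spaces are therefore $(eM)_\nu$ and $(fM)_{\nu-\alpha}$. They are isomorphic via $f$.

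(iii) The chain complex of $\fn$ is $\bigoplus_{j\geq0}f^j\wedge C_\bullet(\fu,\fg)$. Contraction with the $1$-cocycle dual to $f$ is surjective, with kernel $C_\bullet(\fu,\fg)$, and likewise for $\fn'$. We get long exact sequences
\begin{align*}
\cdots\to(M_k)_\nu\to H_k(\fn,\fg)_\nu&\to H_{k-1}(\fn,\fg)_{\nu+\alpha}\to\cdots,\\
\cdots\to(M_k)_\nu\to H_k(\fn',\fg)_\nu&\to H_{k-1}(\fn',\fg)_{\nu-\alpha}\to\cdots.
\end{align*}
By hypothesis, the second shows that $M_\nu$ has Poincar\'e polynomial $P(\fb',\xi+\alpha)$. The first then gives the claim.
\end{proof}

\subsection{The algebras $F(4)$ and $G(3)$}
Call $\xi$ {\sl regular} if it is orthogonal to no even root, and {\sl dominant} for $\fb$ if $(\xi,\alpha)\geq0$ for all positive roots $\alpha$. Let $a$ denote the last coordinate of $\xi$. Let $l(\xi)$ be the number of positive roots $\alpha$ of $B_3$, respectively $G_2$, with $(\xi,\alpha)<0$, diminished by $1$ if $a>0$. Let $\nu(\fb,\xi)$ be the number of roots in $R_\fb$ orthogonal to $\xi$.

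\begin{table}[ht]
\small
\[
\begin{array}{|c|l|l|c||c|l|l|c|}\hline
\multicolumn{4}{|c||}{F(4)}&\multicolumn{4}{c|}{G(3)}\\\hline
j&\xi^j&\text{dominant for}&k_j&j&\xi^j&\text{dominant for}&k_j\\\hline
0&[4,4,0;0]&{\rm III},\mathbf{IV},{\rm V},{\rm VI}&0&1&[2,3;-1]&\mathbf{III},{\rm IV}&0\\
1&[5,3,1;-1]&\mathbf{III},{\rm IV}&0&2&[3,3;-3]&{\rm II},\mathbf{III},{\rm IV}&1\\
2&[6,2,2;-2]&{\rm II},\mathbf{III},{\rm IV}&1&3&[3,4;-5]&\mathbf{II},{\rm III}&1\\
3&[7,3,1;-3]&\mathbf{II},{\rm III}&1&4&[3,5;-7]&\mathbf{II},{\rm III}&2\\
4&[8,4,0;-4]&{\rm I},\mathbf{II},{\rm III}&2&5&[3,6;-9]&{\rm I},\mathbf{II},{\rm III}&3\\
\geq5&[j+4,j,j-4;-j]&\mathbf{I},{\rm II}&j-3&\geq6&[j-2,j+1;1-2j]&\mathbf{I},{\rm II}&j-3\\\hline
\end{array}
\]
\caption{Dominant weights with the central character of the adjoint module}\label{F:seeds}
\end{table}

\begin{proposition}\label{P:exc}
Let $\fb$ be a system of Table \ref{F:roots}. Then $P(\fb,\xi)\neq0$ if and only if $\xi\in\mathcal W\xi^j$ for some $\xi^j$ of Table \ref{F:seeds}, and
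\begin{equation}\label{E:select}
\nu(\fb,\xi)=\begin{cases}0&\text{if $\xi$ is regular and $a<0$},\\1&\text{otherwise}.\end{cases}
\end{equation}
In that case $P(\fb,\xi)=q^{k_j+l(\xi)}$.
\end{proposition}
\begin{proof}
\emph{Step 1: the central character.}
The space $H_k(\fn,\fg)_{\xi-\rho}$ is a Tor group, in the category of weight modules, between $\fg$ and a Verma module. So it vanishes unless $\xi$ and $\vartheta+\rho$ define the same central character. Two $\rho$-shifted weights $\xi,\eta$ do so if and only if $\xi\in\mathcal W(\eta+\sum\bbC\beta_i)$, for some pairwise orthogonal isotropic roots $\beta_i$ orthogonal to $\eta$ \cite[Ch.~13]{Mus}.

For the systems I, II, III we have $\vartheta+\rho=\xi^1$, and the only roots orthogonal to $\xi^1$ are $\pm\gamma_3$. As $\xi-\xi^1$ lies in the root lattice, the coordinate $a$ forces $\xi\in\mathcal W(\xi^1+\mathbb Z\gamma_3)$. The weights $\xi^j$ represent these orbits.

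\smallskip\noindent\emph{Step 2: dominant weights.}
We claim that $P(\fb,\xi^j)=q^{k_j}$ for the system printed in bold in Table \ref{F:seeds}, and that $P(\fb,\xi^j)=0$ for the other systems listed there.

Consider the latter systems. If $\xi^j$ is not regular, each of them has an even simple root orthogonal to $\xi^j$, and Lemma \ref{L:refl}(i) applies. If $\xi^j$ is regular, then $\vartheta+\rho-\xi^j$ has a negative coefficient at the simple root of the form $-\gamma_i$. (For IV we have $\vartheta+\rho=\xi^1+\gamma_3$.)

For the bold systems with $j\leq1$ we have $\xi^j=\vartheta+\rho$. For $j\geq2$, the difference $\alpha=\xi^{j-1}-\xi^j$ is the simple root $\gamma_3$, $\gamma_2$ or $\gamma_1$ of the bold system III, II or I respectively. The reflected system IV, III or II is listed and not bold. So Lemma \ref{L:refl}(iii) gives the claim by induction on $j$.

\smallskip\noindent\emph{Step 3: general weights.}
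Starting from $\fb$, reflect at a simple root $\alpha$ with $(\xi,\alpha)<0$ for as long as there is one. Each positive root that pairs negatively with $\xi$ changes sign exactly once, and no other root does. We end at a Borel subalgebra $\bar\fb$ for which $\xi$ is dominant. By Lemma \ref{L:refl}(i) and (ii), and since $(\delta,\delta)<0$, we have $P(\fb,\xi)=q^{l(\xi)}P(\bar\fb,\xi)$.

Some $w\in\mathcal W$ carries $(\bar\fb,\xi)$ to an entry of Table \ref{F:seeds}. Among these entries, the bold ones are exactly those satisfying \eqref{E:select}. If $a\leq0$, then $w$ fixes $\delta$, so $\nu(w\bar\fb,\xi^j)=\nu(\fb,\xi)$. If $a>0$, then $w\delta=-\delta$, so $\nu(w\bar\fb,\xi^j)=p-\nu(\fb,\xi)$. Here $p$ is the number of pairs $\pm\gamma$ of isotropic roots orthogonal to $\xi$, which is $1$ if $\xi$ is regular and $2$ otherwise. This proves \eqref{E:select}.
\end{proof}

To find $H^2(\fn,\fg)$ we solve $k_j+l(\xi)=2$. This requires $k_j\leq3$, and at most three simple reflections of $B_3$ or $G_2$ applied to $\xi^j$. Table \ref{F:all} lists all solutions that satisfy \eqref{E:select} for some system.

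\begin{table}[ht]
\small
\[
\begin{array}{|c|ll|ll|ll|}\hline
F(4)&[0,4,4;0]^\dagger&\text{III}&[4,0,-4;0]^\dagger&\text{II, III}&[3,1,5;-1]&\text{I--V}\\
&[1,5,3;-1]^\dagger&\text{I, II}&[3,5,-1;-1]&\text{I--VI}&[5,1,-3;-1]&\text{I}\\
&[5,-1,3;-1]&\text{I--IV, VI}&[3,1,-5;1]^\dagger&\text{IV--VI}&[3,-1,5;1]^\dagger&\text{III--VI}\\
&[-1,5,3;1]^\dagger&\text{IV--VI}&[2,6,2;-2]^\dagger&\text{III--V}&[6,2,-2;-2]&\text{II--IV, VI}\\
&[2,2,6;2]&\text{V}&[2,6,-2;2]&\text{IV--VI}&[6,-2,2;2]&\text{VI}\\
&[3,7,1;-3]^\dagger&\text{I, II}&[7,1,3;-3]&\text{I--III}&[7,3,-1;-3]&\text{I}\\
&[1,7,3;3]&\text{V}&[7,1,-3;3]&\text{VI}&[8,4,0;-4]&\text{II}\\
&[9,5,1;-5]^\dagger&\text{I}&&&&\\\hline
G(3)&[3,1;-1]&\text{I--IV}&[-1,2;-1]&\text{I}&[-2,1;1]^\dagger&\text{II--IV}\\
&[0,3;-3]&\text{II--IV}&[3,0;3]^\dagger&\text{III, IV}&[1,4;-5]&\text{I}\\
&[4,3;-5]&\text{I--III}&[-1,3;5]&\text{IV}&[3,5;-7]^\dagger&\text{I, II}\\\hline
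\end{array}
\]
\caption{All $\xi$ and $\fb$ with $P(\fb,\xi)=q^2$. A dagger means that $\rho-\xi$ has a positive coefficient in at least one of the listed systems.}\label{F:all}
\end{table}

Expanding $\rho-\xi$ in simple roots, we arrive at the following result.

\begin{theorem}\label{T:exc}
For $F(4)$ and $G(3)$, the weights $\sum\mu_i\alpha_i$ of $H^2(\fn,\fg)$ with some $\mu_i>0$ are those of Table \ref{F:weights}, each with multiplicity one. Hence, for $d>0$, we have $H^{d,2}(\fm,\fg)\neq0$ if and only if the $\mu_i$ at the crossed nodes add up to $d$ for one of these weights.
\end{theorem}

\begin{table}[ht]
\small
\[
\begin{array}{|c|l|l|}\hline
\fb&\multicolumn{1}{c|}{F(4)}&\multicolumn{1}{c|}{G(3)}\\\hline
{\rm I}&(2,0,-1,-1),\ (0,-1,-1,1),\ (-2,-3,-1,1)&(1,-1,-1)\\
{\rm II}&(2,0,-1,-1),\ (-2,-1,-1,1),\ (-2,-3,-1,1)&(2,0,-1)\\
{\rm III}&(1,-1,0,-2),\ (1,-1,-2,-2),\ (-1,-1,1,-2),\ (-1,-1,0,2)&(1,-1,-3),\ (0,-1,2)\\
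{\rm IV}&(1,-2,0,0),\ (1,-2,-3,-2),\ (-1,2,2,0),\ (-1,-2,-2,1)&(1,-2,-3),\ (0,2,2)\\
{\rm V}&(1,2,0,0),\ (1,-1,-3,-2),\ (-1,-2,2,0),\ (-1,-2,-2,1)&\\
{\rm VI}&(2,4,2,0),\ (-2,-4,-2,1)&\\\hline
\end{array}
\]
\caption{Lowest weights of the curvature, in terms of simple roots}\label{F:weights}
\end{table}

The second assertion uses Lemma \ref{L:borel} and admissibility \cite{KL}. The sets of crossed nodes for which no sum is positive are those of Theorem \ref{T:main}(1) and (2).

\begin{corollary}\label{C:F4}
For the two contact gradings of $F(4)$, the module $\bigoplus_{d>0}H^{d,2}(\fm,\fg)$ is as stated in Theorem \ref{T:F4}.
\end{corollary}
\begin{proof}
For the odd contact parabolic $\fp^{\rm I}_1$ there is a single lowest weight, $\delta-2\ep_1-\ep_2$, of degree $2$. The module is therefore the irreducible $\fso(7)$-module with highest weight $2\ep_1+\ep_2$. It is even, of dimension $105$.

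For the mixed contact parabolic $\fp^{\rm VI}_4$ there is again a single lowest weight, $\ep_2-3\ep_3$, of degree $1$. So the module has simple socle. The corresponding $\xi=[3,-1,5;1]$ is orthogonal to none of the odd roots $\pm[1,-1,\pm1;\pm1]$ of $[\fg_0,\fg_0]\cong D(2,1;2)$, so the socle is typical. By \cite{Kac}, a typical irreducible submodule of a finite-dimensional module is a direct summand. Hence the socle is the whole module. By the same reference, its even and odd parts have equal dimension, and its total dimension is $2^4\prod(\xi,\alpha^\vee)=16\cdot2\cdot5\cdot1$, the product being over $\alpha=\ep_1-\ep_2,\ \ep_3,\ \delta$.
\end{proof}

As a check, for the odd contact grading the Spencer complex in degree $2$ has Euler characteristic $1-86+856-996+330=105$. For the mixed contact grading, total dimensions in degree $1$ give $10-190+500-160=160$.

\subsection{The algebras $D(2,1;a)$}
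\begin{proposition}\label{P:D}
If $\fg=D(2,1;a)$ and $(\fg,\fp)$ is admissible, then $H^{2,2}(\fm,\fg)\neq0$.
\end{proposition}
\begin{proof}
The roots are $\pm2\ep_i$ and $\pm\ep_1\pm\ep_2\pm\ep_3$. Put $\sigma=\ep_1+\ep_2+\ep_3$ and $\beta_i=\sigma-2\ep_i$. Up to conjugacy there are four Borel subalgebras. One is $\fb_0$, with simple roots $\beta_1,\beta_2,\beta_3$ and $\rho=0$. The others are its reflections $\fb_i$, with simple roots $-\beta_i$ and $2\ep_j$ for $j\neq i$, and $\rho=\beta_i$. In all four cases $\vartheta+\rho=\sigma$.

By Lemma \ref{L:refl}(i) and (ii), we have $P(\fb_0,\beta_1)=P(\fb_2,\beta_1)=qP(\fb_2,\sigma)=q$. Also $P(\fb_0,2\beta_1)=0$, since $\sigma-2\beta_1=-\beta_1+\beta_2+\beta_3$. Crossing $-\beta_1$ in $\fb_1$ gives a contact grading, whose Spencer complex in degree $0$ is the exact sequence
\[
0\to\mathfrak{co}(4)\to\fgl(4)\oplus\bbC\to\odot^2\bbC^4\to0.
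\]
So the weight $0$ does not occur in the cohomology for $\fb_1$, that is, $P(\fb_1,\beta_1)=0$. Lemma \ref{L:refl}(iii) with $\alpha=-\beta_1$ now gives $P(\fb_1,2\beta_1)=q$. The same argument applies to the other indices.

Thus the odd simple root of $\fb_i$ is a weight of $H^1(\fn,\fg)$, and it cannot be crossed in an admissible pair. We may therefore assume $\fp\supset\fb_0$. Finally,
\[
P(\fb_0,-2\beta_1)=P(\fb_2,-2\beta_1)=qP(\fb_2,2\beta_2)=q^2.
\]
So $2\beta_1$, and likewise $2\beta_2$ and $2\beta_3$, is a weight of $H^2(\fn,\fg)$ for $\fb_0$. At least one of them has degree $2$.
\end{proof}

\section{Curvature and related geometric structures}\label{S:geom}

The classical arguments for flatness use the normal Cartan connection \cite[\S3.1]{CS}, whose construction rests on Kostant's Hodge theory. We adapt them to local connections, for which no invariant normalization is needed.

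\subsection{Rigidity}
Let $M\to B$ be a submersion of complex supermanifolds. All forms are holomorphic and relative to the parameter space $B$. An even $\fm$-valued coframe $\theta$ identifies $\fg$-valued $k$-forms with $C^k(\fm,\fg)$-valued functions, so such forms have components of each degree. Call $\theta$ {\sl regular} if $d\theta+\frac12[\theta,\theta]$ has degree $\geq1$.

A filtered $G_0$-structure with symbol $\fm$, as in \cite{KST2}, amounts to an atlas of local regular coframes, any two of which differ by a $G_0$-valued function and by terms of degree $\geq1$. It is {\sl locally flat} if it is locally isomorphic over $B$ to $B\times\exp\fm$ with its Maurer--Cartan form $\theta_0$.

A {\sl local connection} is an even $\fg$-valued $1$-form $\omega$ whose $\fm$-component is a coframe of the structure. Its curvature $\kappa=d\omega+\frac12[\omega,\omega]$ has degree $\geq1$. Differentiating a coefficient function raises the degree, so $d+\operatorname{ad}\omega$ acts on the lowest component of a form as the Spencer differential $\partial$. This has two consequences:
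\begin{itemize}
\item[(a)] If $\kappa$ has degree $\geq d$, then $\partial\kappa_d=0$, by the Bianchi identity.
\item[(b)] If $\varphi$ has degree $\geq k\geq1$, then $\omega+\varphi$ is a local connection for the same structure, with curvature $\kappa+\partial\varphi_k$ modulo terms of degree $>k$.
\end{itemize}

\begin{lemma}\label{L:geom}
Let $(\fg,\fp)$ be admissible, and let $\omega$ be a local connection with curvature of degree $\geq d\geq1$.
\begin{enumerate}
\item[(i)] Up to the action of $G_0$, the $H^{d,2}(\fm,\fg)$-valued function $[\kappa_d]$ does not depend on the choice of such a connection.
\item[(ii)] If $[\kappa_d]=0$, there is a local connection with curvature of degree $>d$.
\item[(iii)] If $\kappa=0$, the structure is locally flat.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $\omega'$ be another such connection. After a $G_0$-valued gauge transformation, $\varphi=\omega'-\omega$ has degree $\geq k$ for some $k\geq1$. If $k<d$, then $\partial\varphi_k=0$ by (b). By admissibility, $\varphi_k=\partial\psi$ for a $\fg_k$-valued function $\psi$. The gauge transformation of $\omega'$ by $\exp(-\psi)$ removes $\varphi_k$, and changes $\kappa'$ only in degrees $>d$. Repeating this, we reach $k\geq d$. Then $\kappa'_d-\kappa_d=\partial\varphi_d$.

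(ii) This is immediate from (b).

(iii) By the Frobenius theorem, $\omega$ is locally the pullback of the Maurer--Cartan form under a map $F$ to a neighbourhood of the identity in a Lie supergroup of $\fg$. Factor $F=hp$, with $h$ valued in $\exp\fm$ and $p$ in the parabolic subgroup. Then $\omega\equiv\Ad(p^{-1})h^*\theta_0$ modulo $\fp$. So $h$ defines a local isomorphism with the flat model.
\end{proof}

\begin{theorem}\label{T:rigid}
An admissible pair is rigid if and only if $H^{d,2}(\fm,\fg)=0$ for all $d>0$.
\end{theorem}
\begin{proof}
Suppose that the groups vanish. Applying Lemma \ref{L:geom}(ii) finitely many times, we obtain $\kappa=0$, and (iii) applies.

Conversely, let $c$ be a cocycle of degree $d>0$ and of definite parity, with $[c]\neq0$. Regard $c$ as a left-invariant $\fg$-valued $2$-form on $\exp\fm$. It is closed for the flat connection $\nabla=d+\operatorname{ad}\theta_0$, so $c=\nabla\tau$ by the Poincar\'e lemma. Take $B=\bbC^{0|2}$ with coordinates $\zeta_1,\zeta_2$. Put $t=\zeta_1$ if $c$ is odd and $t=\zeta_1\zeta_2$ if $c$ is even. Since $t^2=0$, the form $\omega=\theta_0+t\tau$ has curvature $tc$.

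The $\fp$-component of $\omega$ has degree $\geq1$, so its $\fm$-component is a regular coframe. The resulting structure has $[\kappa_d]=t[c]\neq0$. By Lemma \ref{L:geom}(i), it is not locally flat.
\end{proof}

Theorem \ref{T:main} now follows from Theorems \ref{T:classical}, \ref{T:stable}, \ref{T:exc} and \ref{T:rigid}, Corollary \ref{C:seven} and Proposition \ref{P:D}.

\subsection{The contact supergeometries of $F(4)$}
\begin{proof}[Proof of Theorem \ref{T:F4}]
By Corollary \ref{C:F4}, there is exactly one $d>0$ with $H^{d,2}(\fm,\fg)\neq0$. By Lemma \ref{L:geom}, local connections with curvature of degree $\geq d$ exist, and their classes $[\kappa_d]$ patch to a tensor. By the same lemma, this tensor vanishes if and only if the structure is locally flat.

To obtain examples without parameters, take $c$ even in the previous proof, and let $t$ be a small complex number. For a contact grading, a coframe is regular exactly when its Levi form equals the bracket $\eta:\Lambda^2\fg_{-1}\to\fg_{-2}$. The $\fm$-component of $\theta_0+t\tau$ has Levi form $\eta+O(t^2)$. Since $\eta$ is non-degenerate, its orbit map under $\operatorname{GL}(\fg_{-1})$ is a submersion. So a correction of order $t^2$ makes the coframe regular.

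The corrected connection has curvature $tc+O(t^2)$, and removing its components of degree $<d$ changes it only by $O(t^2)$. The tensor is therefore $t[c]+O(t^2)$, which is non-zero for small $t\neq0$.
\end{proof}

\begin{rem}
By \cite[\S5.4]{ST}, a mixed-contact $F(4)$-supergeometry and its second order super-PDE determine each other. So the tensor of Theorem \ref{T:F4} is the only obstruction to bringing such a super-PDE to the explicit form \cite[(1.1)]{ST} by a local contact transformation.
\end{rem}

\appendix
\section{Maximal parabolics: proof of Theorem \ref{T:max}}\label{A:max}

Let $U=U_s$. By Theorems \ref{T:classical} and \ref{T:rigid}, we must decide whether some walk of cost $4$ has $|\lambda^s|>|\lambda^0|$. The first $s$ letters and the last $N-s$ letters may each be ordered at will.

\subsection{The case of $\fpgl$}
If $U$ or $V/U$ is a line, then $\fm=\fg_{-1}$ and $\fg_0=\fgl(\fg_{-1})$, so every structure is flat. Otherwise $2\leq s\leq N-2$. Since $V$ has vectors of both parities, we can arrange $w_s\neq w_{s+1}$. The loop $\x2\y$ at node $s$ then gives the required walk.

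\subsection{The case of $\fosp$: necessity}
Call $W$ {\sl small} if $\dim W=(0|0)$, $(1|0)$ or $(0|2)$. Otherwise $N-s\geq1$ for $m$ odd, and $N-s\geq2$ for $m$ even. Write $\pos\lambda b$ if a walk passes through $\lambda$ with remaining cost $b\leq4$, including $c$. Call $|\lambda|-b$ the {\sl excess}. Retracing a step of gain $k$ lowers the excess by $k$.

First let $s=1$. If $\dim U=(0|1)$, the prolongation is the full contact superalgebra, so the pair is not admissible. Suppose that $\dim U=(1|0)$ and $\dim W=(0|2)$ or $(1|2)$. Then $|\lambda^1|\geq3$ forces $\lambda^1=(2,2,1^i)$. The final $\oo$-step leads to a column of length at least $2$, or to some $(k,2,2,1^i)$. None of these appears in \eqref{E:ends}, so the pair is rigid.

All pairs with $s=2$, and all pairs with $s\geq3$ and $W$ small, appear in the theorem. So assume that $s\geq3$, that $W$ is not small, and that a walk of cost $4$ passes through $\pos{\lambda^s}b$ with $|\lambda^s|\geq3$. The first $s$ steps have total gain $2+|\lambda^s|-b$.

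If the excess is at most $0$, this gain is at most $2$. Then the first $s$ steps avoid $\emp$ and begin a head of level at most $2$. In Table \ref{F:patterns}, such a head has a label $\geq3$ at a node $s\geq3$ only for $s=3$, with initial word $\e\e\e$, $\e\oo\oo$, $\oo\e\oo$ or $\oo\oo\e$. Thus $\dim U=(3|0)$ or $(1|2)$.

If the excess is positive, it is positive at all later nodes. Retracing one step from \eqref{E:ends}, we find the following positions of positive excess at node $N-1$:
\[
\begin{array}{ll}
m\text{ odd}:&\pos{221}4,\ \ \pos{2111}4,\ \ \pos{32}4,\ \ \pos{41}4;\\
m\text{ even},\ w_N=\e:&\pos{22}3,\ \ \pos{211}3,\ \ \pos{32}4,\ \ \pos{221}4,\ \ \pos{3111}4;\\
m\text{ even},\ w_N=\oo:&\pos32,\ \ \pos{31}3,\ \ \pos43,\ \ \pos{311}4,\ \ \pos{42}4,\ \ \pos{51}4.
\end{array}
\]
Only $\pos32$ and $\pos43$ can be retraced further with positive excess, and only along $\oo$-steps. The first comes from $\pos43$ or $\pos{41}4$. The second comes from $\pos54$, which has no such predecessor. Two possibilities remain at node $s$.

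In the first, $b=4$ and $\lambda^s$ has five boxes but is not a column. Then the first $s\geq3$ steps have cost $0$, so each adds a full row or column. Starting from $11$, this produces either $11111$ or more than five boxes, a contradiction.

In the second, the position is $\pos43$ and $\dim W=(0|4)$. The first $s$ steps then have total cost $1$, so they avoid $\emp$. A step of cost $0$ from a non-empty partition to a row $(l)$ is an $\e$-step from $(l-1)$. A step of cost $1$ to $(l)$ starts at $(l+1)$, $(l-1,1)$ or $11$, and of these only $11$ can be reached from $11$ at no cost. So the walk is one of
\begin{equation}\label{E:spor}
11\E2\E3\E4\Od3\Od2,\qquad 11\E1\E2\E3\E4\Od3\Od2,
\end{equation}
and $\dim U=(3|0)$ or $(4|0)$.

\subsection{The case of $\fosp$: sufficiency}
\emph{Suppose that $W$ is not small}, and place its odd letters first. We claim that the following positions at node $s$ can be continued to the end of a walk:
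\[
\pos{21}3\text{ and }\pos{111}3\text{ always};\qquad \pos33\text{ if }\dim W\neq(0|4);\qquad \pos{22}4\text{ if }N-s\geq2 .
\]
A step of gain $0$ removes the first row or column and preserves the excess. For $m$ odd, every partition with at most three boxes occurs at node $N-1$ with excess $0$: use a step of gain $0$, or $111\E21$, or $3\Od21$. For $m$ even and $w_N=\e$, the same holds for at most two boxes, using $11\E2$. If $W$ is purely odd, steps of gain $0$ reduce any partition with at most $N-s$ columns to $\emp$. In all cases the claim follows by steps of gain $0$.

For $\dim U=(1|0)$, $(2|0)$, $(1|1)$, $(1|2)$, $(3|0)$, we begin respectively with
\[
11\E22,\quad 11\E1\E21,\quad 11\E1\Od21,\quad 11\E1\Od11\Od111,\quad 11\E1\E2\E3 .
\]
The walks \eqref{E:spor} cover $\dim U=(3|0),(4|0)$ with $\dim W=(0|4)$.

For $\dim U=(0|2)$, begin with $11\Od111\Od1111$. Continue with $\Od\emp$ if $W$ has an odd vector, with $\E111$ if $\dim W=(l|0)$ and $l\geq5$, and with $\E211\E31$ if $l=4$. For $l=3$, use $11\Od111\Od2111\E311$.

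\emph{Suppose that $W$ is small} and $s\geq3$. Use the head $\oo$ if $U$ has an odd vector, and $\e1\e$ otherwise. For $\dim W=(1|0)$ use the tail $\z1\z3$. For $W=0$ use $\z1\oo4$ or $\z1\e2\e4$. For $\dim W=(0|2)$ use $\oo3\oo2$ or $\z1\e2\e3\oo2$. The head and tail fit into the word except in the first four cases below, where we give a walk directly. The last three cases are those with $s=2$.
\[
\begin{array}{c|c|l}
\dim U&\dim W&\text{walk}\\\hline
(2|1)&(0|0)&11\E2\E3\Od33\\
(2|1)&(0|2)&11\Od111\E21\E3\Od2\\
(3|0)&(0|2)&11\E2\E3\E4\Od31\\
(4|0)&(0|2)&11\E1\E2\E3\E4\Od31\\
(2|0)&(0|2)&11\E2\E3\Od33\\
(1|1)&(0|2)&11\E1\Od31\Od2\\
(0|2)&(1|0)&11\Od111\Od4111
\end{array}
\]
The only other pairs with $s=2$ and $W$ small have $\dim U=(1|1)$ and $\dim W=(0|0)$ or $(1|0)$. They are not admissible, because of the walks $11\E1\Od31$ and $11\E1\Od21$ of cost $3$. \qed

\end{document}
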